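\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\F}{\mathbb F}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\BB}{\operatorname{BB}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}

\begin{document}

\title[Kolmogorov complexity and embeddings]{Delzant's $T$-invariant, Kolmogorov complexity and Higman theorems for finite and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hyperbolic group with a presentation of Kolmogorov complexity $n$ embeds quasiconvexly in a hyperbolic group with a presentation of length $O(n/\log n)$. A finite group embeds, with the same bound, in a finite simple group. Both bounds are sharp for groups with marked generators. It follows that the largest order of a finite group with a presentation of length $t$ grows like the Busy Beaver function, and so does the largest dimension of the boundary of a hyperbolic group with such a presentation.
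\end{abstract}

\maketitle

\section{Introduction}

For a finite presentation $\Pi=\langle X\mid R\rangle$ put
\[
\ell(\Pi):=\sum_{r\in R}\max\{|r|-2,0\},\qquad |\Pi|:=\#X+\sum_{r\in R}|r|.
\]
We call $|\Pi|$ the \emph{size} of $\Pi$. Delzant's invariant $T(G)$ is the least value of $\ell(\Pi)$ over the finite presentations of a group $G$, see \cite{De}. A group can also be described by a computer program that prints a presentation $\Pi$. The length of a shortest such program is the Kolmogorov complexity $C(\Pi)$. Since $\Pi$ can be written down in $O(|\Pi|\log|\Pi|)$ bits, its size is at least a constant multiple of $\lambda(C(\Pi))$, where
\[
\lambda(n):=\frac{n+4}{\log_2(n+4)}.
\]
Kapovich and Schupp \cite{KS} combined this inequality with isomorphism rigidity to show that most one-relator groups with a relator of length $n$ have $T$-invariant at least of order $n/\log n$.

There is no inequality in the opposite direction. The group $\mathbb Z^m$ is described by about $\log m$ bits, and all of its presentations have at least $\binom m2$ relators. Higman's embedding theorem \cite{Hi} suggests that one should ask for a converse up to embedding. Without restrictions on the larger group this is vacuous, because a single finitely presented group contains all the others. The question has content when the larger group must be finite or hyperbolic. Higman's construction destroys these properties, while the small cancellation embeddings that preserve hyperbolicity, such as those of \cite{AMO}, retain all the relators of the given group.

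We prove that the converse holds in both classes. Our main result is:

\begin{theor}\label{A}
For every $k\ge0$ there is a constant $M$ with the following property. Let $\Pi=\langle a_1,\dots,a_m\mid R\rangle$ be a finite presentation of a group $G$, with $m\ge k$. Then $G$ embeds in a group $H$ which is hyperbolic relative to $G$ and has a presentation $\Pi'$, with $a_1,\dots,a_k$ among its generators, such that
\[
T(H)\le|\Pi'|\le M\lambda(C(\Pi)).
\]
In particular, if $G$ is hyperbolic then $H$ is hyperbolic and $G$ is quasiconvex in $H$.
\end{theor}

Here $G$ is the only peripheral subgroup of $H$. The constant does not depend on $m$, and for $k=0$ it is absolute. The proof rests on the corresponding statement for finite groups.

\begin{theor}\label{B}
For every $k\ge0$ there is a constant $M$ with the following property. Let $\Pi=\langle a_1,\dots,a_m\mid R\rangle$ be a finite presentation of a finite group $G$, with $m\ge k$. Then $G$ embeds in a simple group $SL_N(\F_2)$ which has a presentation $\Pi'$, with $a_1,\dots,a_k$ among its generators, such that $|\Pi'|\le M\lambda(C(\Pi))$.
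\end{theor}

When the marked elements generate $G$, these bounds are optimal for each individual finite or hyperbolic group.

\begin{obs}\label{sharp}
For every $k$ there is a constant $M$ with the following property. Suppose that $\Pi'$ presents a hyperbolic group and that its first $k$ generators generate a quasiconvex subgroup $G$. Then $G$ has a presentation $\Pi$ on these generators with $\lambda(C(\Pi))\le M|\Pi'|$.
\end{obs}

\begin{proof}
From $\Pi'$ one can compute a hyperbolicity constant \cite{Pa} and a quasiconvexity constant for $G$ \cite{Ka}, and hence a presentation $\Pi$ of $G$. So $C(\Pi)\le C(\Pi')+O(1)=O(1+|\Pi'|\log|\Pi'|)$.
\end{proof}

Thus the Kolmogorov complexity of a marked hyperbolic group has a purely algebraic meaning. Up to constants it is $t\log t$, where $t$ is the least size of a presentation of a hyperbolic group that contains it quasiconvexly and has the marked elements among its generators.

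Let $\BB(t)$ be Rad\'o's Busy Beaver function: the largest number of ones left on an initially blank tape by a halting Turing machine with $t$ states and two symbols. It eventually exceeds every computable function. Shipman \cite{Sh} asked whether the largest order of a finite group with a presentation of length $t$ grows like $\BB(t)$. Wechsler also asked how large this order can be, and the first values are computed in \cite{GH}. We answer Shipman's question affirmatively.

\begin{theor}\label{C}
There is an integer $M$ such that the following hold for all sufficiently large $t$.
\begin{enumerate}
\item There is a hyperbolic group $H_t$ with $T(H_t)\le Mt$ which contains quasiconvex copies of all hyperbolic groups $G$ with $T(G)\le t$, and of all groups with a $C'(1/6)$ presentation of size at most $\BB(t)$.
\item The largest order of a finite group $G$ with $T(G)\le t$ lies between $\BB(\lfloor t/M\rfloor)$ and $\BB(Mt)$. The same holds for finite simple groups.
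\item The largest topological dimension of the boundary of a hyperbolic group $G$ with $T(G)\le t$ lies between the same two bounds.
\end{enumerate}
In (2) and (3), $T$ may be replaced by the least total length of the relators in a presentation.
\end{theor}

In particular, the $T$-invariant gives no computable bound on the order of a finite group or on the dimension of a hyperbolic group. Also, the incompressibility found in \cite{KS} disappears as soon as one may pass to a larger hyperbolic group.

The closest earlier results that we know are of two kinds. Nabutovsky and Weinberger \cite{NW} found Busy Beaver growth, of higher order, for Betti numbers of unrestricted finitely presented groups. Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL} gave presentations of $SL_N(\F_q)$ of length $O(\log N+\log q)$, and Kassabov \cite{Kas} gave presentations of matrix rings with few relations. For suitable $N$, our presentations of $SL_N(\F_2)$ are shorter than any given unbounded nondecreasing computable function of $N$.

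The proof has two independent parts. In Sections~\ref{s:alg} and~\ref{s:fin} we run a Turing machine inside a finitely presented algebra. The machine works correctly on any stretch of tape whose cells are known to commute, and it is made to prove that cells much farther apart commute. In the end it proves that its own tape is a finite circle, so that the algebra is a matrix algebra. This self-reference is in the spirit of the fixed-point tilings of \cite{DRS}. We pass from algebras to groups by a theorem of Krsti\'c and McCool \cite{KM}. Embedding groups by way of rings is also the strategy of Chatterji and Kassabov \cite{CK}.

In Section~\ref{s:tri} we embed an arbitrary finitely presented group in the colimit of a triangle of finite groups, in the sense of Gersten and Stallings \cite{St}, with two-generator edge groups. We make the edge groups finite first and the vertex groups second, following the pattern of Agol, Groves and Manning \cite{AGM09}. All the complexity of $G$ is then stored in three finite groups, and Theorem~\ref{B} compresses them.

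Torsion is essential to this method, and we leave the following open.

\begin{quest}
If $G$ is a torsion-free hyperbolic group, can the group $H$ in Theorem~\ref{A} be chosen torsion-free?
\end{quest}

\section{Kolmogorov complexity}

Our reference is \cite{LV}. Fix an optimal universal Turing machine $\mathcal U$, and encode integers, finite presentations and tuples of permutations by binary strings in the usual way. A permutation is encoded by the list of its values. The \emph{Kolmogorov complexity} $C(x)$ is the least length $|p|$ of a binary string $p$ with $\mathcal U(p)=x$. The function $\lambda$ is increasing, and $\lambda(n)=O(t)$ if and only if $n=O(t\log(t+1))$.

\begin{lem}\label{facts}
The following hold.
\begin{enumerate}
\item If $f$ is partial recursive then $C(f(x))\le C(x)+O(1)$ wherever $f$ is defined.
\item We have $C(\BB(t))=O(t\log(t+1))$. Every positive integer $m$ satisfies $m\le\BB(t)$ for some $t=O(\lambda(C(m)))$.
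\item A word of length $n$ in a fixed finite alphabet can be built from the letters by $O(\lambda(n))$ concatenations, if words already built may be reused.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the invariance theorem. A machine with $t$ states is described by $O(t\log(t+1))$ bits. Conversely, by a theorem of Chaitin \cite{Ch}, every binary string $p$ is printed by a machine with $O(\lambda(|p|))$ states. Boundedly many more states suffice to compute $\mathcal U(p)$ in unary. This gives (2). For (3), let the alphabet have $q\ge2$ letters. First build all words of length at most $\frac12\log_q n$, and then join $O(n/\log n)$ of them.
\end{proof}

\section{Kolmogorov complexity and matrix algebras}\label{s:alg}

\begin{conv}
Algebras are associative $\F_2$-algebras with identity. Throughout this section $k$ is fixed, and implied constants depend only on $k$.
\end{conv}

\begin{prop}\label{algebra}
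Let $\pi=(\pi_1,\dots,\pi_k)$ be a tuple of permutations of $\{1,\dots,m\}$. Then some matrix algebra $\Mat_N(\F_2)$ has a presentation with $O(1)$ generators and the following properties.
\begin{enumerate}
\item There is an embedding $\langle\pi_1,\dots,\pi_k\rangle\to GL_N(\F_2)$ taking each $\pi_i$ to a generator.
\item The relations, written as sums of monomials, contain $O(\lambda(C(\pi)))$ monomials in all. These monomials can be built from the generators by $O(\lambda(C(\pi)))$ multiplications.
\end{enumerate}
\end{prop}

Let $p$ be a shortest program for $\pi$. Finitely many tuples can be absorbed in the constants, so we assume that $|p|$ is large. Let $s$ be the sum of $|p|$ and the running time of $\mathcal U$ on $p$, and put $n:=2^s$. Note that $m\le s$. We use the alphabet
\[
\Sigma:=\{0,\ 1,\ \#,\ \lm,\ \rmk,\ \Box\},
\]
where $\Box$ is the blank. We regard $\pi_i$ as a permutation of $\Sigma^s$ that moves only the first $m$ words in lexicographic order.

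\begin{defn}
The \emph{tape algebra} $B$ has generators $x$, $x^{-1}$, $\nu$, $g_1,\dots,g_k$ and $e_{ab}$ for $a,b\in\Sigma$. Its relations are
\begin{gather}
xx^{-1}=x^{-1}x=1,\qquad e_{ab}e_{a'b'}=\delta_{ba'}e_{ab'},\qquad \sum_a e_{aa}=1,\notag\\
\nu=e_{01}+e_{10}\,x\nu x^{-1}e_{00}.\label{nu}
\end{gather}
Put $e^{(i)}_{ab}:=x^ie_{ab}x^{-i}$. For words $u,v\in\Sigma^L$ put
\[
e_{uv}:=e^{(0)}_{u_0v_0}e^{(1)}_{u_1v_1}\cdots e^{(L-1)}_{u_{L-1}v_{L-1}}.
\]
After cancellation this is a monomial of length $O(L)$. The \emph{commutation relations of distance $d$} are the $6^4$ relations $e_{ab}e^{(d)}_{a'b'}=e^{(d)}_{a'b'}e_{ab}$.
\end{defn}

The element $\nu$ subtracts one from a binary counter.

\begin{lem}\label{local}
Suppose that the commutation relations of distances $1,\dots,L-1$ hold in a quotient of $B$. Then the $e_{uv}$, for $u,v\in\Sigma^L$, are matrix units in this quotient, with $\sum_v e_{vv}=1$. Suppose that $u\in\{0,1\}^L$ represents a positive integer, least significant digit first, and that $u^-$ represents its predecessor. Then $\nu e_{uv}=e_{u^-v}$.
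\end{lem}

\begin{proof}
The first statement holds because the $L$ systems of matrix units $e^{(i)}_{ab}$ commute with each other. Let the first $1$ in $u$ be in position $h$. Applying the conjugates of \eqref{nu} by $1,x,\dots,x^h$ in turn gives
\[
\nu e_{uv}=e^{(0)}_{10}\cdots e^{(h-1)}_{10}e^{(h)}_{01}e_{uv}=e_{u^-v}.\qedhere
\]
\end{proof}

Let $A$ be the endomorphism algebra of the vector space whose basis is the set $\Sigma^{\mathbb Z/n}$ of \emph{circular tapes}. We define a homomorphism $B\to A$ as follows.
\begin{itemize}
\item The element $x$ moves the content of each cell $i$ to cell $i+1$.
\item The element $e_{ab}$ changes $b$ to $a$ in cell $0$. It kills the tapes that have another symbol there.
\item The element $g_i$ applies $\pi_i$ to the word in cells $0,\dots,s-1$.
\item If the tape, read from cell $0$, begins with $0^h1$, then $\nu$ changes this prefix to $1^h0$. It kills all other tapes.
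\end{itemize}
To check \eqref{nu}, consider the symbol in cell $0$. If it is not $0$, both sides act as $e_{01}$. If it is $0$, the right side subtracts one starting from cell $1$, which does not change cell $0$, and then writes $1$ in cell $0$. This is what $\nu$ does.

In $A$ both $\nu$ and $e_{10}x$ are nilpotent. Indeed, $\nu$ decreases the sum of $2^i$ over the cells $0\le i<n$ containing $1$, and $e_{10}x$ decreases the number of cells containing $0$.

Let $\mathcal L(0p)$ be the following list of relations:
\begin{enumerate}
\item[(i)] the commutation relations of distances $1,\dots,n-1$, in order of distance;
\item[(ii)] $x^n=1$ and $xe_{oo}=e_{oo}$, where $o=\Box^n$;
\item[(iii)] $g_ie_{vv}=e_{\pi_i(v)v}$ for $1\le i\le k$ and $v\in\Sigma^s$.
\end{enumerate}
The list has $n^{O(1)}$ entries, and each is an equality between two monomials. For a positive integer $b$ written in binary, let $\mathcal L(1b)$ be the list of commutation relations of distances $1,\dots,b$.

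\begin{lem}\label{quot}
The quotient of $B$ by the relations $\mathcal L(0p)$ is $A$.
\end{lem}

\begin{proof}
The relations hold in $A$. In the quotient, the $e_{uv}$ with $u,v\in\Sigma^n$ span a subalgebra $A'$ that maps isomorphically onto $A$. We show that $A'$ contains the generators. This is clear for the $e_{ab}$, and for the $g_i$ it follows by summing (iii) over $v$.

Since $x^n=1$, we have $xe_{vo}x^{-1}=e_{v'o}$, where $v'$ is the shift of $v$. Hence $xe_{vo}=e_{v'o}\,xe_{oo}=e_{v'o}$. Therefore $x=\sum_v xe_{vo}e_{ov}$ lies in $A'$, and so does $x^{-1}$.

Let $\nu_0\in A'$ have the same image in $A$ as $\nu$. Both elements satisfy \eqref{nu}, so $\nu-\nu_0=(e_{10}x)(\nu-\nu_0)(x^{-1}e_{00})$. As $e_{10}x$ is nilpotent, $\nu=\nu_0$.
\end{proof}

We next need a machine that prints these relations. We use a deterministic one-tape machine with alphabet $\Sigma$, initial state $q_0$, and an accepting state $q_1$ from which there are no instructions. It has two write-only output words. An instruction
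\[
(q,a)\mapsto(q',a',\varepsilon,\gamma,\gamma')
\]
changes the state from $q$ to $q'$, overwrites $a$ by $a'$, and moves the head by $\varepsilon\in\{0,\pm1\}$. It also multiplies the output words on the left by $\gamma$ and $\gamma'$, each of which is $1$ or a generator of $B$. We write $|j|$ for the number of binary digits of $j$.

\begin{lem}\label{machine}
There are such a machine $\mathcal M$ and an integer $c$, depending only on $k$, with the following properties. Let $w$ be $0p$ or $1b$.
\begin{enumerate}
\item On input $\lm w\#j\rmk$ the machine accepts exactly when $\mathcal L(w)$ has a $j$-th entry. In that case the output words are the two sides of this entry. Moreover, the run stays in cells $0,\dots,L-1$ and takes fewer than $2^L$ steps, where $L=c(|w|+|j|)$.
\item Suppose that $\mathcal M$ is started at cell $0$ of any circular tape beginning with $\lm w\#$, and that it accepts. Then the output words are the two sides of an entry of $\mathcal L(w)$.
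\end{enumerate}
\end{lem}

\begin{proof}
The $j$-th commutation relation can be printed using counters with $O(|j|)$ digits. This deals with $w=1b$. For $w=0p$ the machine simulates $\mathcal U$ on $p$ for $|j|$ steps. If $\mathcal U$ has not halted, then $n>j$, so the required entry is the $j$-th commutation relation. If $\mathcal U$ has halted, then $\pi$ and $s$ are known, and $s\le|p|+|j|$. Any entry can then be printed using counters with $O(s)$ digits. So the space used is $O(|w|+|j|)$. The length of a halting run is at most exponential in its space, which gives (1).

For (2) we arrange the machine as follows. It first scans to the right, checking that the tape begins with $\lm w\#j\rmk$ for some binary strings $w$ and $j$. It stops without accepting at any unexpected symbol. After that it works between the two markers, and never erases $\lm$ or passes to its left. When it needs more room it moves $\rmk$ one cell to the right, and it stops without accepting unless that cell is blank. Since $\lm$ is not blank, an accepting run on a circular tape cannot wrap around. It is therefore the run on an input $\lm w\#j\rmk$ followed by blanks.
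\end{proof}

Let $Q$ be the set of states of $\mathcal M$, and let $f_{qq'}$ be the matrix units of $\Mat_Q(\F_2)$. In $\Mat_Q(\F_2)\otimes B\otimes B\otimes B$ consider the following sums over all instructions:
\[
D:=\sum f_{q'q}\otimes x^{-\varepsilon}e_{a'a}\otimes\nu\otimes\gamma,\qquad
D':=\sum f_{q'q}\otimes x^{-\varepsilon}e_{a'a}\otimes\nu\otimes\gamma'.
\]
The first copy of $B$ is the work tape, the second counts down the time, and the third receives the output.

Fix an integer $c_1$, depending only on $c$, so large that
\begin{equation}\label{c1}
c(|w|+|j|)\le d\qquad\text{whenever } d\ge c_1|w|\ge c_1 \text{ and } j\le 6^4d.
\end{equation}
From now on $b:=c_1|0p|$. Since $|p|$ is large, we have $c_1|1b|\le b<n$.

\begin{defn}\label{Lambda}
The algebra $\Lambda$ is obtained from $\Mat_Q(\F_2)\otimes B\otimes B\otimes B$ as follows.
\begin{enumerate}
\item Adjoin generators $z,z'$ subject to
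\[
z=f_{q_1q_1}+zD,\qquad z'=f_{q_1q_1}+z'D',\qquad
(z-z')(f_{q_0q_0}\otimes e_{yy}\otimes1\otimes1)=0.
\]
The last relation is imposed for the two words $y=\lm w\#$ with $w\in\{0p,1b\}$.
\item Do the same, with new generators, for the other two cyclic orderings of the three copies of $B$.
\item In each copy of $B$, impose the commutation relations of distances less than $c_1|1b|$.
\end{enumerate}
\end{defn}

\begin{lem}\label{sound}
The map $B\to A$ induces an epimorphism from $\Lambda$ onto the matrix algebra $\Lambda_0:=\Mat_Q(\F_2)\otimes A\otimes A\otimes A$.
\end{lem}

\begin{proof}
In $\Lambda_0$ the elements $D$ and $D'$ are nilpotent, because $\nu$ is. Send $z$ to $f_{q_1q_1}\sum_{h\ge0}D^h$, and similarly for $z'$. The first two relations in Definition~\ref{Lambda}(1) then hold.

For the third, take a basis vector with state $q_0$ whose work tape begins with $y$. The powers of $D$ and $D'$ carry out the same run of $\mathcal M$ on this circular tape. If the run fails to reach $q_1$ before $\nu$ kills the second tape, then $z$ and $z'$ both give zero. Otherwise the two results agree in the first three tensor factors, and the two output words have been applied to the last factor. These words are equal in $A$ by Lemma~\ref{machine}(2), since $b<n$. The other orderings are symmetric, and the relations in Definition~\ref{Lambda}(3) hold in $A$.
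\end{proof}

\begin{lem}\label{step}
Let $w\in\{0p,1b\}$, suppose that $\mathcal L(w)$ has a $j$-th entry, and put $L=c(|w|+|j|)$. Suppose that in $\Lambda$ all three copies of $B$ satisfy the commutation relations of distances less than $L$. Then all three satisfy the $j$-th entry of $\mathcal L(w)$.
\end{lem}

\begin{proof}
By symmetry it is enough to treat the third copy. Let $v\in\Sigma^L$ be $\lm w\#j\rmk$ followed by blanks, let $u=1^L$, and put $X:=f_{q_0q_0}\otimes e_{vv}\otimes e_{uu}\otimes1$. Since $e_{yy}e_{vv}=e_{vv}$, we have $zX=z'X$.

Suppose that after $h$ steps on this input $\mathcal M$ is in state $q$, with tape $v'$, head position $i$ and first output word $\omega$. Induction on $h$, using Lemma~\ref{local}, gives
\[
D^hX=f_{qq_0}\otimes x^{-i}e_{v'v}\otimes e_{u'u}\otimes\omega,
\]
where $u'$ represents $2^L-1-h$. Now let $h<2^L$ be the time of acceptance. Then $D^{h+1}X=0$. Since
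\[
z=f_{q_1q_1}(1+D+\dots+D^h)+zD^{h+1},
\]
we obtain $zX=Y\omega$, where $Y=f_{q_1q_0}\otimes x^{-i}e_{v'v}\otimes e_{u'u}\otimes1$ and $\omega$ lies in the third copy. Likewise $z'X=Y\omega'$, where $\omega'$ is the second output word.

Thus $Y(\omega-\omega')=0$. Apart from the invertible factor $x^{-i}$, the element $Y$ is a matrix unit. So $1=\sum_t\alpha_tY\beta_t$ for some $\alpha_t,\beta_t$ that commute with the third copy. Hence $\omega=\omega'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{algebra}]
The commutation relations of distance $d$ have indices $j\le6^4d$ in both lists. By \eqref{c1}, Lemma~\ref{step} with $w=1b$ and induction on $d$, they hold in $\Lambda$ for all $d\le b$. The same induction with $w=0p$ continues this to all $d<n$. For the remaining entries of $\mathcal L(0p)$ we have $L=O(s)$, so $L\le n$, and they hold too.

By Lemma~\ref{quot}, the subalgebra generated by $\Mat_Q(\F_2)$ and the three copies of $B$ is a quotient of $\Lambda_0$. In particular $D$ is nilpotent in $\Lambda$, so this subalgebra contains $z=f_{q_1q_1}(1-D)^{-1}$. It contains the other adjoined generators for the same reason. By Lemma~\ref{sound}, $\Lambda\cong\Lambda_0$.

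The generators $g_i$ in the first copy of $B$ give (1). The presentation of $\Lambda$ involves boundedly many monomials of length $O(|p|)$, and $O(\log|p|)$ monomials of length $O(\log|p|)$. So (2) follows from Lemma~\ref{facts}(3).
\end{proof}

\section{Short presentations of finite groups}\label{s:fin}

The Steinberg group $\St_4(\Lambda)$ of a ring $\Lambda$ has generators $x_{ij}(r)$, for distinct $i,j\in\{1,2,3,4\}$ and $r\in\Lambda$. Its relations are
\begin{gather*}
x_{ij}(r)x_{ij}(r')=x_{ij}(r+r'),\qquad [x_{ij}(r),x_{jl}(r')]=x_{il}(rr')\quad(i\ne l),\\
[x_{ij}(r),x_{i'j'}(r')]=1\quad(j\ne i',\ i\ne j').
\end{gather*}
We use two known facts.

\begin{thm}\label{stein}
The following hold.
\begin{enumerate}
\item The group $\St_4$ of a finitely generated free associative ring is finitely presented.
\item The natural map $\St_4(\Mat_N(\F_2))\to SL_{4N}(\F_2)$ is an isomorphism.
\end{enumerate}
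\end{thm}

Part (1) is due to Krsti\'c and McCool \cite{KM}. In (2), block elementary matrices generate $SL_{4N}(\F_2)$, and the kernel is the unstable group $K_2(4,\Mat_N(\F_2))$. For a semilocal ring $K_2(n,\cdot)$ equals $K_2$ when $n\ge3$, by \cite{vdK}. Finally $K_2(\Mat_N(\F_2))=K_2(\F_2)=0$, see \cite[Chapter III]{We}.

\begin{prop}\label{perm}
Fix $k$. For every $k$-tuple $\pi$ of permutations of $\{1,\dots,m\}$, the group $\langle\pi_1,\dots,\pi_k\rangle$ embeds in a group $SL_N(\F_2)$, with $N\ge4$, that has a presentation of size $O(\lambda(C(\pi)))$ with the $\pi_i$ among its generators.
\end{prop}

\begin{proof}
Let $\pi_i$ act on two disjoint copies of $\{1,\dots,m\}$. The permutation $\pi_i\sqcup\pi_i$ is conjugate to $\pi_i\sqcup\pi_i^{-1}$, which is the commutator of $\pi_i\sqcup1$ and the swap. So we can compute permutations with $\pi_i\sqcup\pi_i=[\alpha_i,\beta_i]$. Apply Proposition~\ref{algebra} to the $4k$ permutations $\alpha_i^{\pm1},\beta_i^{\pm1}$, obtaining a presentation of a matrix algebra $\Lambda$.

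Start with a fixed finite presentation of $\St_4$ of the free ring on the generators of $\Lambda$. We may assume that its generators include the $x_{ij}(r)$ for $r=1$ and for each ring generator $r$. For each multiplication $r''=rr'$ in Proposition~\ref{algebra}(2), add generators $x_{il}(r'')$ with defining relations $x_{il}(r'')=[x_{ij}(r),x_{jl}(r')]$. For each relation $r_1+\dots+r_h=0$ of $\Lambda$, including $1+1=0$, add the relator $x_{12}(r_1)\cdots x_{12}(r_h)$.

By the Steinberg relations, killing $x_{12}(r)$ kills every $x_{ij}(r')$ with $r'$ in the ideal generated by $r$. So we have a presentation of $\St_4(\Lambda)$ of size $O(\lambda(C(\pi)))$. This group is a special linear group over $\F_2$, by Theorem~\ref{stein}(2).

The matrices $\diag(\alpha_i,\alpha_i^{-1},1,1)$ and $\diag(\beta_i,1,\beta_i^{-1},1)$ are products of six elementary matrices with entries among $1,\alpha_i^{\pm1},\beta_i^{\pm1}$. Their commutator is $\diag([\alpha_i,\beta_i],1,1,1)$. These $k$ commutators generate the required copy of $\langle\pi_1,\dots,\pi_k\rangle$, and we add them as generators at bounded cost.
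\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Coset enumeration computes the regular representation of $G$ from $\Pi$. Apply Proposition~\ref{perm} to the images of $a_1,\dots,a_k$ together with two generators of the symmetric group on $G$.
\end{proof}

\section{Triangles of finite groups}\label{s:tri}

\begin{conv}\label{conv:K}
Let $K$ be a finite connected simplicial $2$-complex in which every simplex lies in a triangle. Suppose that the vertices are colored $1,2,3$ so that every triangle has all three colors. Put $G=\pi_1(K)$. It acts freely on the universal cover $\widetilde K$, preserving the colors. A \emph{type} is a nonempty proper subset $I$ of $\{1,2,3\}$. In subscripts we write $i$ for $\{i\}$ and $ij$ for $\{i,j\}$, and $i,j,l$ always denote the three colors in some order.
\end{conv}

Join a new point $o$ by an edge to the barycenter of each triangle of $K$, and call the resulting space $Z_0$. For triangles $\alpha,\beta$ of $\widetilde K$, let $[\alpha,\beta]\in\pi_1(Z_0,o)$ be the following loop. It goes from $o$ to the image of $\alpha$, follows the image of a path from $\alpha$ to $\beta$ in $\widetilde K$, and returns to $o$. We call $[\alpha,\beta]$ a \emph{syllable}. The syllables generate $\pi_1(Z_0,o)$, with defining relations
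\begin{equation}\label{syl}
[\alpha,\beta][\beta,\gamma]=[\alpha,\gamma],\qquad [g\alpha,g\beta]=[\alpha,\beta]\quad(g\in G).
\end{equation}
Fix a triangle $\alpha_0$ and identify $g\in G$ with $[\alpha_0,g\alpha_0]$. Then $\pi_1(Z_0,o)$ is the free product of $G$ and a finitely generated free group.

A syllable $[\alpha,\beta]$ has \emph{type $I$} if $\alpha$ and $\beta$ have the same vertex of each color in $I$. There are finitely many syllables of type $I$. Let $U_I$ be the subgroup that they generate. Thus $U_{ij}\le U_i$.

\begin{lem}\label{maln}
Each $U_I$ is free, with a basis computable from $K$. The subgroups $U_{ij}$ and $U_{il}$ form a malnormal family in $U_i$.
\end{lem}

\begin{proof}
Let $F$ be the free group on the triangles of $K$. Map $[\alpha,\beta]$ to $\bar\alpha^{-1}\bar\beta\in F$, where the bar denotes projection to $K$. Consider a shortest expression for an element of $U_I$ as a product of syllables of type $I$. In each syllable $\bar\alpha\ne\bar\beta$, since distinct triangles with a common vertex lie in different $G$-orbits. If $[\alpha,\beta]$ is followed by $[\alpha',\beta']$ then $\bar\beta\ne\bar\alpha'$, since otherwise \eqref{syl} would combine the two into one syllable of type $I$. So the image in $F$ is a reduced word, and $U_I$ embeds in $F$.

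The image is represented by the following folded graph $\Gamma_I$. It has a base vertex, and one vertex for each simplex of $K$ with color set $I$. For each triangle $\tau$ it has an edge labeled $\tau$ from the $I$-colored face of $\tau$ to the base vertex. Each label occurs exactly once. Hence the fiber product of $\Gamma_{ij}$ with itself has no edges off the diagonal. The fiber product of $\Gamma_{ij}$ and $\Gamma_{il}$ is a star together with isolated vertices, because two edges of a triangle determine it. So the family is malnormal in $F$, and hence in $U_i$.
\end{proof}

\begin{defn}\label{adm}
A \emph{system} for $K$ consists of a finite group $S_I$ for each type $I$, embeddings $S_{ij}\to S_i$, and homomorphisms $\rho_I:U_I\to S_I$ compatible with the inclusions. Its \emph{colimit} is the quotient of $S_1*S_2*S_3$ that identifies the two copies of each $S_{ij}$.

Let $W_i$ be the quotient of $U_i*S_{ij}*S_{il}$ by the relations $u=\rho_{ij}(u)$ for $u\in U_{ij}$ and $u=\rho_{il}(u)$ for $u\in U_{il}$. The system is \emph{admissible} if the following hold for all choices of colors.
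\begin{enumerate}
\item[(A1)] The map $\rho_{ij}$ kills no nontrivial product of at most $6$ syllables of type $\{i,j\}$.
\item[(A2)] The natural map $W_i\to S_i$ kills no nontrivial product of at most $12$ factors, each of which is a syllable of type $\{i\}$ or an element of $S_{ij}\cup S_{il}$.
\end{enumerate}
\end{defn}

A system remains admissible if $S_1,S_2,S_3$ are replaced by larger finite groups. To construct admissible systems we use the following case of Wise's malnormal special quotient theorem.

\begin{thm}[\cite{Wi,AGM16}]\label{msqt}
Let $P_1,P_2$ be a malnormal family of finitely generated subgroups of a finitely generated free group $U$. There are finite index subgroups $\dot P_h\le P_h$ with the following property. If $N_h\le\dot P_h$ is a normal subgroup of finite index in $P_h$ for $h=1,2$, then $U/\langle\!\langle N_1,N_2\rangle\!\rangle$ is virtually special, hence residually finite, and both groups $P_h/N_h$ embed in it.
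\end{thm}

\begin{lem}\label{exist}
There is an admissible system in which all the $S_I$ are symmetric groups. Such a system can be computed from $K$.
\end{lem}

\begin{proof}
Choose normal subgroups $N_{ij}$ of finite index in the three groups $U_{ij}$, so deep that Theorem~\ref{msqt} applies in each of $U_1,U_2,U_3$. Since $U_{ij}$ is residually finite, we may also assume that $N_{ij}$ avoids the finitely many elements named in (A1). Embed $U_{ij}/N_{ij}$ in a symmetric group $S_{ij}$.

Now $W_i$ is obtained from $U_i/\langle\!\langle N_{ij},N_{il}\rangle\!\rangle$ by amalgamating $S_{ij}$ and $S_{il}$ along finite subgroups. An amalgam of residually finite groups over a finite subgroup is residually finite \cite{Ba}. So there is a homomorphism from $W_i$ to a symmetric group $S_i$ that kills none of the finitely many elements named in (A2). In particular it is injective on $S_{ij}$ and $S_{il}$.

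Systems are finite objects and can be listed. Condition (A1) is decidable. Condition (A2) says that a certain computable finite set of words is trivial in the finitely presented group $W_i$, so it can be confirmed whenever it holds. A parallel search therefore finds an admissible system.
\end{proof}

\begin{prop}\label{triangle}
Let $H$ be the colimit of an admissible system. There is a homomorphism $\pi_1(Z_0,o)\to H$ that extends all the $\rho_I$. It is injective on $G$, and $H$ is hyperbolic relative to $G$.
\end{prop}

We use Osin's definition \cite{Os}: a group is hyperbolic relative to a subgroup if it has a finite relative presentation with linear relative Dehn function.

We first rewrite $H$. For each type $I$ take a set $Y_I$ of new \emph{letters}, in bijection with $S_I$. Attach to $Z_0$ a loop at $o$ for each letter. Call the result $Z$, and put $\Phi=\pi_1(Z,o)$. Let $V_I\le\Phi$ be the free product of $U_I$ and the free group on $\bigcup_{J\supseteq I}Y_J$. Sending each letter to the corresponding group element extends $\rho_I$ to an epimorphism $V_I\to S_I$. Let $R_I$ be its kernel. Note that $R_{ij}\le R_i$.

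\begin{lem}\label{colim}
The maps $S_I\cong V_I/R_I$ induce an isomorphism from $H$ to $\Phi/\langle\!\langle R_1,R_2,R_3\rangle\!\rangle$.
\end{lem}

\begin{proof}
Any two triangles of $\widetilde K$ are joined by a chain in which consecutive triangles meet. So $V_1,V_2,V_3$ generate $\Phi$, and the map is onto. We construct a left inverse.

If $\alpha$ and $\beta$ share their vertex of color $i$, put $c(\alpha,\beta):=\rho_i([\alpha,\beta])\in H$. This does not depend on the choice of $i$. If three triangles have a common point then they have a common vertex, and $c(\alpha,\beta)c(\beta,\gamma)=c(\alpha,\gamma)$. By the nerve theorem, the nerve of the cover of $\widetilde K$ by closed triangles is simply connected. Hence there is a function $\eta$ from triangles to $H$ with $c(\alpha,\beta)=\eta(\alpha)^{-1}\eta(\beta)$. It is unique up to left multiplication by a constant.

As $c$ is $G$-invariant, the assignment $[\alpha,\beta]\mapsto\eta(\alpha)^{-1}\eta(\beta)$ respects \eqref{syl}. Together with the obvious assignment on letters it defines a homomorphism $\Phi\to H$ that restricts to $\rho_I$ on each $V_I$. This gives the left inverse.
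\end{proof}

View $Z$ as a graph of spaces with vertex spaces $o$ and $K$, and let $\mathcal T$ be its Bass--Serre tree. By the \emph{edges} of $Z$ we mean the edges at $o$. Call the vertices of $\mathcal T$ over $o$ \emph{white}. Every edge of $\mathcal T$ has a white endpoint. A reduced path between white vertices spells a unique product of nontrivial syllables, each using two edges, and of letters and their inverses, each using one edge. Let $\|w\|$ be the translation length of $w\in\Phi$ on $\mathcal T$.

As in the proof of Lemma~\ref{maln}, a shortest expression in the generators of $V_I$ is a reduced path. This has three consequences.
\begin{itemize}
\item If a reduced path spells an element of $V_I$, then so does every subpath between white vertices.
\item We have $V_I\cap V_J=V_{I\cup J}$, where $V_{\{1,2,3\}}:=1$.
\item A nontrivial $r\in R_I$ is conjugate in $V_I$ to a cyclically reduced loop, of length $\|r\|>0$. Read from any of its white vertices, this loop spells an element of $R_I$.
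\end{itemize}

\begin{lem}\label{iso}
There is a constant $\kappa$ such that every $w$ in the kernel of $\Phi\to H$ can be written as
\begin{equation}\label{expr}
w=\prod_{t=1}^n h_tr_th_t^{-1},\qquad h_t\in\Phi,\quad 1\ne r_t\in R_{I_t},
\end{equation}
with $\sum_t\|r_t\|\le\kappa\|w\|$.
\end{lem}

\begin{proof}
Choose an expression \eqref{expr}, together with the types $I_t$, that minimizes the triple
\[
\Big(\#\{t:\#I_t=1\},\ \ n,\ \ \sum_t\|r_t\|\Big)
\]
lexicographically. There is nothing to prove if $n\le1$, so let $n\ge2$.

The expression gives a map to $Z$ from a sphere with holes $\Omega$, with boundary components $\partial_0,\dots,\partial_n$. Here $\partial_0$ represents the conjugacy class of $w$ and $\partial_t$ that of $r_t$. Conversely, every such map gives an expression. We take all boundary loops to be cyclically reduced, with $\partial_0$ mapping into $K$ if $\|w\|=0$.

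Make the map transverse to the midpoints of the edges of $Z$. Their preimage consists of disjoint arcs and circles, and we ignore the circles. Every passage of a boundary loop along an edge contains the end of exactly one arc. No arc is parallel into the boundary, since the boundary loops are reduced.

Call a maximal family of parallel arcs a \emph{band}. A sphere with $h\ge3$ holes carries at most $3h-6$ disjoint, pairwise nonparallel, essential arcs. So there are at most $3n$ bands. The two sides of a band lift to reduced paths in $\mathcal T$ with the same endpoints. Hence they run, in opposite directions, over the same sequence of edges. We call this the \emph{segment} of the band.

Suppose that a band joins $\partial_s$ to $\partial_t$, where $s,t\ge1$ are distinct. Read the two boundary loops from a white vertex of the segment, obtaining $r_s'\in R_{I_s}$ and $r_t'\in R_{I_t}$. The curve that surrounds the two holes and the band represents the conjugacy class of $r_t'r_s'$.

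\smallskip
\noindent{\bf Step 1.} \emph{Neither of $I_s,I_t$ contains the other.}

If $I_s\subseteq I_t$ then $r_t'r_s'\in R_{I_s}$. The two holes can then be replaced by at most one hole, of type $I_s$, contrary to minimality.

\smallskip
\noindent{\bf Step 2.} \emph{If $I_s\cup I_t=\{1,2,3\}$, the segment has exactly one white vertex. In all cases it has at most $\mu:=\max\#S_{ij}$ white vertices, and so at most $2\mu$ edges.}

A subpath of the segment between white vertices spells an element of $V_{I_s\cup I_t}$. This proves the first claim. By Step~1 the only other possibility is $I_s=\{i\}$ and $I_t=\{j\}$. If there are more than $\#S_{ij}$ white vertices, then some nontrivial subpath spells an element $c\in R_{ij}$. Reading from its initial vertex, we have reduced products $r_s'=cu$ and $r_t'=u'c^{-1}$, with $u\in R_i$ and $u'\in R_j$. Then $r_t'r_s'=u'u$. So the two relators can be replaced by shorter ones of the same types, contrary to minimality.

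\smallskip
\noindent{\bf Step 3.} \emph{Let $t\ge1$, and suppose that no arc joins $\partial_t$ to itself or to $\partial_0$. Then at least $7$ bands end on $\partial_t$.}

Otherwise the loop $\partial_t$ is a concatenation of at most $6$ segments, to which Steps~1 and~2 apply.

Suppose that $I_t=\{i,j\}$. By Step~1, the type of each neighboring hole contains $l$. So each segment has one white vertex. It therefore has at most two edges and contains no letter. Hence $r_t$ is conjugate in $V_{ij}$ to a product of at most $6$ syllables of type $\{i,j\}$, contradicting (A1).

Suppose that $I_t=\{i\}$. The part of a segment between its first and last white vertices spells an element of $V_{ij}$ or $V_{il}$. Consecutive parts are separated by at most one syllable, of type $\{i\}$. So a conjugate $r$ of $r_t$ is a product of at most $12$ such elements and syllables, and $r\in R_i$. The group $W_i$ is the quotient of $\langle U_i,V_{ij},V_{il}\rangle$ by the normal closure of $R_{ij}\cup R_{il}$. By (A2), $r$ is trivial in $W_i$. Thus $r_t$ can be replaced by a product of conjugates of elements of $R_{ij}\cup R_{il}$. This lowers the first entry of our triple, a contradiction.

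\smallskip
\noindent{\bf Step 4.} \emph{No arc joins $\partial_t$ to itself for $t\ge1$.}

Such an arc separates $\Omega$, and the side away from $\partial_0$ contains $n'\ge1$ further holes. Choose the arc with $n'$ least. Then Step~3 applies to each of these $n'$ holes. Fill in all the other holes except $\partial_0$ and $\partial_t$. The bands that meet the $n'$ holes stay pairwise nonparallel. Indeed, a rectangle between two of them cannot contain the chosen arc, which is still essential, so it misses the filled holes. Thus there are at most $3n'$ such bands. Counting their ends gives $7n'\le6n'$, a contradiction.

\smallskip
At most $\|w\|$ holes are joined to $\partial_0$, and Step~3 now applies to all the others. So $7(n-\|w\|)\le6n$, that is, $n\le7\|w\|$. Counting the ends of arcs and using Step~2, we get
\[
\sum_t\|r_t\|\le\|w\|+2\cdot3n\cdot2\mu\le(1+84\mu)\|w\|.\qedhere
\]
\end{proof}

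\begin{proof}[Proof of Proposition~\ref{triangle}]
The homomorphism is given by Lemma~\ref{colim}. If $w\in G$ lies in its kernel then $\|w\|=0$. So $n=0$ in Lemma~\ref{iso}, and $w=1$.

Write $\Phi=G*F(X)$, where $X$ is a finite set of syllables and letters. Each $R_I$ has finite index in $V_I$. Take its Schreier generators with respect to the syllables and letters that generate $V_I$. A cyclically reduced $r\in R_I$ is a product of at most $\|r\|$ of these generators and their inverses. A word $w$ of length $L$ in $G\cup X^{\pm1}$ has $\|w\|\le2L$. If $w$ is trivial in $H$, then by Lemma~\ref{iso} it is a product of at most $2\kappa L$ conjugates of Schreier generators and their inverses. So these generators form a finite relative presentation of $H$ with linear relative Dehn function.
\end{proof}

\section{Delzant's $T$-invariant for hyperbolic and finite groups}

\begin{proof}[Proof of Theorem~\ref{A}]
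We may assume that $\Pi$ has at least one generator and no empty relator. Add the relator $aa^{-1}$ for every generator $a$. Let $K$ be the second barycentric subdivision of the presentation complex. Color each vertex by the dimension, plus one, of the cell of the first subdivision whose barycenter it is. Then $K$ satisfies Convention~\ref{conv:K}. By Lemma~\ref{exist} we can compute from $\Pi$ an admissible system of symmetric groups.

Each generator $a_h$ is represented by a loop of four edges of $K$ at the base vertex. Choose $\alpha_0$ to contain a lift of that vertex. Choose triangles $\alpha_1,\dots,\alpha_4$ containing the four edges of the lifted loop. Then
\[
a_h=[\alpha_0,\alpha_1][\alpha_1,\alpha_2][\alpha_2,\alpha_3][\alpha_3,\alpha_4][\alpha_4,a_h\alpha_0],
\]
and in each of these syllables the two triangles share a vertex. So in the colimit $a_h$ is a product of five computable elements of $S_1\cup S_2\cup S_3$.

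Choose two generators for each $S_I$. For each color $i$ form the following tuple of elements of $S_i$: the chosen generators of $S_i$, $S_{ij}$ and $S_{il}$, and those factors of $a_1,\dots,a_k$ that lie in $S_i$. Pad it with identities to length $6+5k$. This tuple is computable from $\Pi$, so its complexity is at most $C(\Pi)+O(1)$. By Proposition~\ref{perm}, $S_i$ embeds in a finite group $S_i'$ that has a presentation of size $O(\lambda(C(\Pi)))$ with the entries of the tuple among its generators.

Replace each $S_i$ by $S_i'$. The system remains admissible, so by Proposition~\ref{triangle} its colimit $H$ contains $G$ and is hyperbolic relative to $G$. To present $H$, take the union of the three presentations, and add six relations identifying the two copies of the generators of each $S_{ij}$. Then add the generators $a_1,\dots,a_k$, each with one defining relation of length six. The total size is $O(\lambda(C(\Pi)))$.

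Finally, a group that is hyperbolic relative to a hyperbolic subgroup is hyperbolic, and peripheral subgroups are undistorted \cite{Os}.
\end{proof}

\begin{lem}\label{tietze}
If $T(G)\le t$, then $G$ is the free product of a group $G_0$ that has a presentation of size at most $12t$ and of finitely many copies of $\mathbb Z$ and $\mathbb Z/2$.
\end{lem}

\begin{proof}
Take a presentation with $\ell(\Pi)\le t$. Use Tietze transformations to remove the relators of length at most two that are not squares. This does not increase $\ell$. The relators of length at least three now have total length at most $3t$, and so involve at most $3t$ generators. These generators and relators, together with the square relators on these generators, present $G_0$. Each other generator gives a free factor $\mathbb Z$ or $\mathbb Z/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(1) Up to renaming generators, there are $2^{O(t\log t)}$ presentations of size at most $12t$. The presentations of hyperbolic groups form a recursively enumerable set \cite{Pa}. So those of size at most $12t$ can be listed once $t$ and their number are known. The $C'(1/6)$ presentations of size at most $\BB(t)$ can be listed once $\BB(t)$ is known. These data take $O(t\log t)$ bits.

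Let $P$ be the free product of $\mathbb Z*\mathbb Z/2$ and all the groups in both lists. Then $P$ is hyperbolic and has a presentation of complexity $O(t\log t)$. Any free product of finitely many copies of $\mathbb Z$ and $\mathbb Z/2$ embeds quasiconvexly in $\mathbb Z*\mathbb Z/2$. So by Lemma~\ref{tietze}, $P$ contains quasiconvex copies of all the groups in the statement. By Theorem~\ref{A} with $k=0$, $P$ is quasiconvex in a hyperbolic group $H_t$ that has a presentation of size $O(t)$.

(2) By Lemma~\ref{facts}, the cyclic group of order $\BB(t')$ has a presentation of complexity $O(t'\log t')$. By Theorem~\ref{B} it embeds in a finite simple group with a presentation of size $O(t')$. This gives the lower bound. Conversely, by Lemma~\ref{tietze} a finite group with $T(G)\le t$ has a presentation of size $O(t)$. Its order is computable from this presentation, and so has complexity $O(t\log t)$. Lemma~\ref{facts}(2) gives the upper bound.

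(3) Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} constructed hyperbolic right-angled Coxeter groups of arbitrarily large virtual cohomological dimension. Both the hyperbolicity and the virtual cohomological dimension of a right-angled Coxeter group can be computed from its defining graph \cite{Da}. The dimension of the boundary is one less than the virtual cohomological dimension \cite{BM}. So from an integer $m$ one can compute, by search, a presentation of a hyperbolic group whose boundary has dimension at least $m$. Take $m=\BB(t')$ and apply Theorem~\ref{A}. The boundary of a quasiconvex subgroup embeds in the boundary of the whole group, and the lower bound follows.

Conversely, if $G$ is hyperbolic and $T(G)\le t$, then $\partial G$ embeds in $\partial H_t$. The dimension of $\partial H_t$ is at most that of a contractible Rips complex of $H_t$ \cite{BM}. A bound for the latter is computable from the presentation of $H_t$, which has size $O(t)$. Lemma~\ref{facts}(2) again gives the upper bound.

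The lower bounds were obtained from presentations of small size, and the upper bounds hold whenever $T(G)\le t$. The least total length of the relators lies between $T(G)$ and the least size of a presentation, so the last assertion follows as well.
\end{proof}

\end{document}
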